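\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}
\title{Exact and Approximate Capacity of Multiple-Antenna Broadcast Channels with Ordered Fading\\ Known Only at the Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-receiver broadcast channel with $N$ transmit antennas in which the fading states of each receiver are ordered from strong to weak and are unknown to the sender. This includes the Gaussian MIMO downlink with known channel directions and arbitrary unknown gains or blockage. We derive an outer bound given by a single integral and show that it is the capacity region when the state components are linear deterministic. For Gaussian components, we show that the bound is achieved to within $3N\log(6NK\lceil\log(2+\snr)\rceil)$ bits, summed over all receivers, for every ordered fading distribution. With $M$ state components in all, the gap is at most $3N\log(4NM)$ bits at every SNR. Finally, for scalar gains with rational channel matrices, or with any matrices and at most three receivers, the gap is bounded by a constant that depends only on the matrices. Approximate capacity for arbitrary gain distributions was previously known for one transmit antenna.
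\end{abstract}

\section{Introduction}
Consider a Gaussian broadcast channel (BC) in which a sender with $N$ antennas has an independent message $W_j\in[1:2^{nR_j}]$ for each receiver $j\in[1:K]$. In every channel use, receiver $j$ observes
\begin{equation}\label{model}
Y_j=H_j(S_j)X+Z_j,
\end{equation}
where $X\in\mathbb{R}^N$ has average power at most one and $Z_j$ is a standard Gaussian vector of any dimension. The state $S_j$ is i.i.d.\ over time and is revealed to receiver $j$, but never to the sender. Codes and the capacity region $\Cr$ are defined as in~\cite{EGK}. Only the marginal channels matter, so the states of different receivers may be dependent. We write
\[
Q_j(s)=H_j(s)^TH_j(s),\qquad \snr=\sum_{j=1}^K\E\tr Q_j(S_j),
\]
and assume that $\snr<\infty$. Logarithms are in base two. Complex channels are included by doubling the dimensions.

Without fading, $\Cr$ was determined by Weingarten, Steinberg, and Shamai~\cite{WSS}. With fading it is not known in general, even for $N=1$. For one transmit antenna and two receivers, Tse and Yates~\cite{TY} found the capacity region of a layered erasure model and approximated $\Cr$ to within a constant gap for all fading distributions; see~\cite{YT,YL} for $K$ receivers and improved gaps. For several antennas, there are converses for isotropic fading~\cite{JG} and for imprecisely known channel directions~\cite{LSW,DJ}, and there are inner bounds based on dirty paper coding~\cite{BB,HN}. Kim and El Gamal~\cite{KE} found the capacity region when two receivers switch between the same two deterministic components. Salek and Smith~\cite{SS} recently characterized the general two-receiver discrete BC through auxiliary variables of unbounded cardinality, which does not give an explicit region for~\eqref{model}. To our knowledge, no multiple-antenna counterpart of the theorems in~\cite{TY} was available, even at the level of generalized degrees of freedom.

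In this paper we give such a counterpart, for any numbers of receivers and antennas. We take each $S_j$ to be uniform on $(0,1]$ and assume that the fading is \emph{ordered}, that is,
\begin{equation}\label{ordered}
Q_j(s)\succeq Q_j(s')\quad\text{whenever }s<s'.
\end{equation}
The main case is \emph{scalar fading}, $H_j(s)=\sqrt{a_j(s)}\,G_j$ with $a_j$ nonincreasing. Here the sender knows the matrix $G_j$, and the gain $a_j(S_j)\ge0$ has an arbitrary distribution. The model also covers receivers that lose antennas in a fixed order, and Gaussian interference of known spatial covariance and random power. It contains all channels without fading and all fading channels with $N=1$. No relation between different receivers is assumed, so the BC need not be degraded.

In Section~\ref{sec:outer} we prove an outer bound for every BC with ordered state components. The proof extends the channel enhancement of~\cite{TY,YT} by letting an enhanced receiver observe the outputs of other receivers. In Section~\ref{sec:det} we show that the bound is tight for linear deterministic components. As in~\cite{TY,KE}, the inner and outer bounds are compared one supporting hyperplane at a time.

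Section~\ref{sec:gauss} treats the Gaussian channel. As in the broadcast approach~\cite{ShSt}, we divide the signal into layers that become visible as the state improves. The difficulty is that the layers must be precoded against each other symbol by symbol, because the state changes in every symbol. A constant loss per layer is too much, since we use on the order of $\log\snr$ layers. We show that Marton coding~\cite{Marton} with randomly hashed quantizers precodes $m$ layers with a \emph{total} loss of $O(N\log m)$ bits. The collision estimate that we use is of the kind found in the leftover hash lemma~\cite{ILL}.

\section{Ordered channel state components}\label{sec:outer}
The outer bound does not require Gaussian noise.

\begin{definition}[Ordered BC]\textnormal{
For each $j$, let $p_j(y|x,s)$, $s\in(0,1]$, be a family of channels, and let $Y_j(s)$ denote the output of component $s$. Receiver $j$ observes $S_j$ and $Y_j=Y_j(S_j)$. The BC is \emph{ordered} if for all $j$ and $s<s'$, the output $Y_j(s')$ is a degraded version of $Y_j(s)$. All kernels are assumed measurable in the states.
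}\end{definition}

The channel~\eqref{model} is ordered under~\eqref{ordered}. Indeed, $H_j(s')=AH_j(s)$ for the contraction $A=H_j(s')H_j(s)^{+}$, where $+$ denotes the pseudoinverse. We obtain $Y_j(s')$ by adding noise of covariance $I-AA^T$ to $AY_j(s)$.

By convention, $Y_j(s)$ is constant for $s>1$, so that $Q_j(s)=0$ there, and $t/0=\infty$ for $t>0$. For $\lambda\in\mathbb{R}_+^K$, let
\[
C(\lambda)=\max_{R\in\Cr}\sum_j\lambda_jR_j,\qquad \lmax=\max_j\lambda_j .
\]

\begin{theorem}[Outer bound]\label{thm:outer}\textnormal{
For every ordered BC and every $\lambda\in\mathbb{R}_+^K$,
\begin{equation}\label{outer}
C(\lambda)\le\sup_{p(x)}\int_0^\infty I\big(X;Y_1(t/\lambda_1),\ldots,Y_K(t/\lambda_K)\big)\,dt .
\end{equation}
The outputs are conditionally independent given $X$, and $p(x)$ satisfies the power constraint if there is one.
}\end{theorem}

\begin{proof}
We may assume that the right side is finite. Discard the receivers of weight zero, regarding their messages as encoder randomness, and relabel so that $\lambda_1\ge\cdots\ge\lambda_K>0$. With $S$ uniform on $(0,1]$, define the enhanced outputs
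\[
\Yt_k=\big(S,\;Y_1(S\lambda_k/\lambda_1),\ldots,Y_k(S\lambda_k/\lambda_k)\big),\qquad k\in[1:K].
\]
The first and last entries of $\Yt_k$ reproduce the channel to receiver $k$, so every achievable rate tuple remains achievable. Since $\lambda_{k+1}\le\lambda_k$, each entry of $\Yt_k$ is a degraded version of the corresponding entry of $\Yt_{k+1}$. We may therefore couple the outputs so that $X\to\Yt_K\to\cdots\to\Yt_1$ is a Markov chain in every channel use.

We apply Gallager's converse~\cite{Gallager}. Let $U_{k,i}=(W^k,\Yt_1^{i-1},\ldots,\Yt_k^{i-1})$, with $U_{0,i}$ constant. By Fano's inequality,
\[
n(R_k-\epsilon_n)\le\sum_{i=1}^n I(W_k;\Yt_{k,i}\mid W^{k-1},\Yt_k^{i-1})\le\sum_{i=1}^n I(U_{k,i};\Yt_{k,i}\mid U_{k-1,i}),
\]
where $\epsilon_n\to0$. The second step holds because $\Yt_1^{i-1},\ldots,\Yt_{k-1}^{i-1}$ are generated from $\Yt_k^{i-1}$ by independent noise. Now choose the time index uniformly and include it in every $U_k$, $k\in[0:K]$. Then $U_k$ contains $U_{k-1}$, the outputs depend on $U_K$ only through $X$, and
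\[
R_k-\epsilon_n\le I(X;\Yt_k|U_{k-1})-I(X;\Yt_k|U_k).
\]

Let $\mathbf{Y}_k^t=(Y_1(t/\lambda_1),\ldots,Y_k(t/\lambda_k))$, with $\mathbf{Y}_0^t$ constant. The substitution $t=\lambda_kS$ gives, for each auxiliary $U$,
\[
\lambda_kI(X;\Yt_k|U)=\int_0^{\lambda_k}I(X;\mathbf{Y}_k^t|U)\,dt .
\]
Therefore
\begin{align*}
\sum_k\lambda_k(R_k-\epsilon_n)
&\le\sum_k\int_0^{\lambda_k}\big(I(X;\mathbf{Y}_k^t|U_{k-1})-I(X;\mathbf{Y}_k^t|U_k)\big)\,dt\\
&\stackrel{(a)}{\le}\sum_k\int_0^{\lambda_k}\big(I(X;\mathbf{Y}_k^t|U_{k-1})-I(X;\mathbf{Y}_{k-1}^t|U_{k-1})\big)\,dt\\
&=\sum_k\int_0^{\lambda_k}I\big(X;Y_k(t/\lambda_k)\mid\mathbf{Y}_{k-1}^t,U_{k-1}\big)\,dt\\
&\stackrel{(b)}{\le}\sum_k\int_0^{\lambda_k}I\big(X;Y_k(t/\lambda_k)\mid\mathbf{Y}_{k-1}^t\big)\,dt
\;\stackrel{(c)}{=}\;\int_0^\infty I(X;\mathbf{Y}_K^t)\,dt .
\end{align*}
In $(a)$ we drop the subtracted term for $k=K$, and for $k<K$ we shorten its range to $[0,\lambda_{k+1}]$ and move it to the next summand. Step $(b)$ follows from the Markov chain $U_{k-1}\to X\to\mathbf{Y}_k^t$. Step $(c)$ is the chain rule, since $Y_k(t/\lambda_k)$ is constant for $t>\lambda_k$. Letting $n\to\infty$ completes the proof.
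\end{proof}

\begin{remark}\textnormal{
For equal weights,~\eqref{outer} is Sato's cooperative bound~\cite{Sato} with $S_1=\cdots=S_K$. For unequal weights, the state of each receiver is first stretched by its weight.
}\end{remark}

We will use two standard facts. The first follows from the separating hyperplane theorem. A set in $\mathbb{R}_+^K$ is \emph{down-closed} if lowering coordinates within $\mathbb{R}_+^K$ never leaves it.

\begin{lemma}\label{lem:hyper}\textnormal{
Let $\mathscr{A}\subseteq\mathbb{R}_+^K$ be compact, convex, and down-closed. A point $R\in\mathbb{R}_+^K$ lies in $\mathscr{A}$ if and only if $\lambda^TR\le\max_{R'\in\mathscr{A}}\lambda^TR'$ for all $\lambda\in\mathbb{R}_+^K$.
}\end{lemma}

For a nondecreasing submodular function $\rho$ on the subsets of $[1:m]$ with $\rho(\emptyset)=0$, define the polymatroid
\[
\mathscr{P}(\rho)=\Big\{r\in\mathbb{R}_+^m\colon \sum_{i\in\Ic}r_i\le\rho(\Ic)\text{ for all }\Ic\subseteq[1:m]\Big\}.
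\]

\begin{lemma}[Edmonds~\cite{Edmonds}]\label{lem:greedy}\textnormal{
If $w_1\ge\cdots\ge w_m\ge0$, then $r_i=\rho([1:i])-\rho([1:i-1])$ defines a point of $\mathscr{P}(\rho)$ that maximizes $\sum_iw_ir_i$. The maximum equals $\int_0^\infty\rho(\{i\colon w_i>t\})\,dt$.
}\end{lemma}

In what follows, the index $i\in[1:m]$ labels a \emph{layer}. Layer $i$ is owned by a receiver $j(i)$ and is visible to it when $S_{j(i)}<s_i$, where $s_i\in(0,1]$. Its weight is $w_i=\lambda_{j(i)}s_i$. The set of layers owned by receiver $j$ is $\Jc_j$.

\section{Deterministic channel state components}\label{sec:det}
Let the input alphabet $\Xc$ be a finite abelian group. Let $Y_j(s)$ be the coset $X+A_j(s)$, where the subgroup $A_j(s)$ is nondecreasing in $s$ and equals $\Xc$ for $s>1$. Linear maps over a finite field with nested row spaces are the special case in which $A_j(s)$ is the kernel.

Create one layer $i$ for each receiver $j$ and each value $A_i$ taken by $A_j(\cdot)$ on $(0,1]$, with $s_i=\sup\{s\le1\colon A_j(s)=A_i\}$. Let
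\[
\rho(\Ic)=\log\Big[\Xc:\bigcap_{i\in\Ic}A_i\Big].
\]
This is the joint entropy of the cosets $X+A_i$, $i\in\Ic$, for uniform $X$, so it is submodular.

\begin{theorem}[Capacity region for deterministic components]\label{thm:det}\textnormal{
The capacity region is the set of rate tuples such that
\begin{equation}\label{detregion}
R_j=\sum_{i\in\Jc_j}s_ir_i,\quad j\in[1:K],
\end{equation}
for some $r\in\mathscr{P}(\rho)$. Equivalently,
\begin{equation}\label{detsupport}
C(\lambda)=\int_0^\infty\log\Big[\Xc:\bigcap_jA_j(t/\lambda_j)\Big]\,dt .
\end{equation}
}\end{theorem}

\begin{proof}
For all but finitely many $t$, we have $\bigcap_jA_j(t/\lambda_j)=\bigcap_{i\colon w_i>t}A_i$. By Lemma~\ref{lem:greedy}, the integral in~\eqref{detsupport} is thus the maximum of $\lambda^TR$ over the region~\eqref{detregion}. This region is compact, convex, and down-closed, so by Lemma~\ref{lem:hyper} it suffices to prove~\eqref{detsupport}.

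For achievability, sort the layers by decreasing weight and let $X$ be uniform. Put $B_0=\Xc$ and $B_i=A_1\cap\cdots\cap A_i$. Each coset of $B_{i-1}+A_i$ consists of $q_i=[B_{i-1}:B_i]$ cosets of $A_i$. Number them from $1$ to $q_i$, and let $T_i$ be the number assigned to $X+A_i$.

A coset of $B_{i-1}$ lies in one coset of $B_{i-1}+A_i$ and meets each of its $q_i$ parts in $|B_i|$ points. Hence $T_i$ is uniform and independent of $X+B_{i-1}$, which determines $T_1,\ldots,T_{i-1}$. It follows that every tuple $(T_1,\ldots,T_m)$ is produced by some input, so the sender can choose the $T_i$ freely. Receiver $j(i)$ can compute $T_i$ whenever $S_{j(i)}<s_i$. An erasure code on layer $i$ therefore achieves the rate $s_i\log q_i$. Since $\log q_i=\rho([1:i])-\rho([1:i-1])$, Lemma~\ref{lem:greedy} shows that the weighted sum rate is~\eqref{detsupport}.

For the converse, the outputs in~\eqref{outer} are functions of the coset $X+\bigcap_jA_j(t/\lambda_j)$. The integrand in~\eqref{outer} is therefore at most the integrand in~\eqref{detsupport}.
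\end{proof}

\begin{example}[Multiple-antenna layered erasure BC]\textnormal{
Let each antenna send a binary vector, and let receiver $j$ be given a modulo-two sum of shifted copies of these vectors, as in~\cite{ADT}. Fading erases all but a random number of the most significant bits of this sum. Each received bit is a linear form in the input. Give it the weight $\lambda_j$ times the probability that it is not erased. By Theorem~\ref{thm:det}, $C(\lambda)$ is the largest total weight of a linearly independent set of these forms. For $N=1$, this is the rule of~\cite{TY,YT} that assigns each level to the receiver that values it most.
}\end{example}

\section{Gaussian vector channel components}\label{sec:gauss}
We return to~\eqref{model} and~\eqref{ordered}. Define
\begin{equation}\label{phi}
\Phi(\lambda)=\int_0^\infty\frac12\log\det\Big(I_N+\sum_{j=1}^KQ_j(t/\lambda_j)\Big)\,dt,
\end{equation}
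and let $\bar\Rr$ be the set of $R\in\mathbb{R}_+^K$ such that $\lambda^TR\le\Phi(\lambda)$ for all $\lambda\in\mathbb{R}_+^K$.

We say that $\bar\Rr$ is achievable to within a \emph{total gap} $\Delta$ if for every $R\in\bar\Rr$ there is an $R'\in\Cr$ with $R'\le R$ and $\sum_j(R_j-R'_j)\le\Delta$. Applying Lemma~\ref{lem:hyper} to the sum of $\Cr$ and the simplex $\{d\ge0\colon\sum_jd_j\le\Delta\}$, we see that this holds whenever
\begin{equation}\label{gap}
C(\lambda)\ge\Phi(\lambda)-\Delta\lmax\quad\text{for all }\lambda\in\mathbb{R}_+^K .
\end{equation}

\subsection{Arbitrary ordered fading}
\begin{theorem}[Approximate capacity region]\label{thm:gauss}\textnormal{
For every Gaussian BC with ordered fading, $\Cr\subseteq\bar\Rr$, and $\bar\Rr$ is achievable to within a total gap\\
(i) $\Delta=3N\log(4NM)$ if each $Q_j$ takes $M_j$ nonzero values and $1\le M=\sum_jM_j<\infty$,\\
(ii) $\Delta=3N\log(6NKL)$ in all cases, where $L=\lceil\log(2+\snr)\rceil$.
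}\end{theorem}

\begin{proof}
The power constraint gives $\E[XX^T]\preceq I_N$. Since Gaussian inputs maximize mutual information for a given second moment matrix, Theorem~\ref{thm:outer} yields $C(\lambda)\le\Phi(\lambda)$. Thus $\Cr\subseteq\bar\Rr$.

For achievability we attach a vector $g_i\in\mathbb{R}^N$ to each layer and put
\begin{equation}\label{rho}
\rho(\Ic)=\frac12\log\det\Big(I_N+\sum_{i\in\Ic}g_ig_i^T\Big).
\end{equation}
This function is nondecreasing and submodular. The main step is the following.

\begin{lemma}[Symbolwise precoding]\label{lem:precode}\textnormal{
Suppose that $g_ig_i^T\preceq Q_{j(i)}(s)$ for all $i\in[1:m]$ and $s<s_i$. Then for every $r\in\mathscr{P}(\rho)$ and $\lambda\in\mathbb{R}_+^K$,
\[
C(\lambda)\ge\sum_{i=1}^mw_ir_i-3N\lmax\log(4m).
\]
}\end{lemma}

We prove this lemma in Appendix~\ref{app:precode}. Scale $\lambda$ so that $\lmax=1$. Lemmas~\ref{lem:greedy} and~\ref{lem:precode} then give
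\begin{equation}\label{inner}
C(\lambda)\ge\int_0^\infty\rho(\{i\colon w_i>t\})\,dt-3N\log(4m).
\end{equation}
To \emph{split} a matrix $Q\succeq0$ means to create $N$ layers whose vectors are the columns of $Q^{1/2}$. These vectors satisfy $\sum gg^T=Q$, and so each satisfies $gg^T\preceq Q$.

(i) For each $j$, split every nonzero value $Q$ of $Q_j(\cdot)$, with owner $j$ and $s_i=\sup\{s\colon Q_j(s)=Q\}$. This gives $m=NM$ layers, which satisfy the hypothesis of Lemma~\ref{lem:precode} by~\eqref{ordered}. For all but finitely many $t$, the layers obtained from $Q_j(t/\lambda_j)$ have weight greater than $t$. Hence
\[
\sum_jQ_j(t/\lambda_j)\preceq\sum_{i\colon w_i>t}g_ig_i^T,
\]
and the integral in~\eqref{inner} is at least $\Phi(\lambda)$. This proves~\eqref{gap}.

(ii) For each $j$ and $\ell\in[1:L]$, split $Q_j(\ell/L)$, with owner $j$ and $s_i=\ell/L$. This gives $m=NKL$ layers, which again satisfy the hypothesis. We consider two ranges of $t$ in~\eqref{phi}.
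\begin{itemize}
\item Let $t>1/L$. For each $j$ with $t\le\lambda_j$, the integer $\ell=\lfloor Lt/\lambda_j\rfloor$ lies in $[1:L]$, and $Q_j(t/\lambda_j)\preceq Q_j(\ell/L)$. The layers of $Q_j(\ell/L)$ have weight $\lambda_j\ell/L>t-1/L$. The integrand of $\Phi$ is therefore at most $\rho(\{i\colon w_i>t-1/L\})$, and this range contributes at most the integral in~\eqref{inner}.
\item Let $t\le1/L$. Then $Q_j(t/\lambda_j)\preceq Q_j(t)$. By Jensen's inequality, this range contributes at most
\[
\int_0^{1/L}\frac N2\log\Big(1+\frac1N\sum_j\tr Q_j(t)\Big)dt\le\frac{N}{2L}\log(1+L\,\snr)\le\frac{N}{2L}(\log L+L)\le N .
\]
\end{itemize}
Thus~\eqref{gap} holds with $\Delta=3N\log(4NKL)+N\le3N\log(6NKL)$.
\end{proof}

\begin{example}[MIMO downlink with blockage]\textnormal{
Let $H_j=\sqrt P\,G_j$ with probability $p_j>0$, and $H_j=0$ otherwise. By Lemmas~\ref{lem:hyper} and~\ref{lem:greedy}, with the weights $\lambda_jp_j$, the region $\bar\Rr$ is the set of rate tuples such that
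\[
\sum_{j\in\Jc}\frac{R_j}{p_j}\le\frac12\log\det\Big(I_N+P\sum_{j\in\Jc}G_j^TG_j\Big)\quad\text{for all }\Jc\subseteq[1:K].
\]
It is achievable to within a total gap $3N\log(4NK)$, for all matrices, powers, and probabilities. Up to a bounded gap, blockage thus scales the $j$th axis of the static capacity region by $p_j$.
}\end{example}

\begin{example}[Generalized degrees of freedom]\textnormal{
Let $K\ge N$ single-antenna receivers have fixed channel vectors, any $N$ of which are linearly independent. Let the gains be $a_j=P^{\alpha_j}$, where $\alpha_j=\alpha_j(S_j)\in[0,1]$ has any distribution, and set $\alpha_j(s)=0$ for $s>1$. By the Cauchy--Binet formula, the integrand of $\Phi$ equals
\[
\frac12\log P\int_0^1\min\big\{N,\;|\{j\colon\alpha_j(t/\lambda_j)>x\}|\big\}\,dx+O(1).
\]
The gap in part (ii) is $O(\log\log P)$, so integrating over $t$ gives
\[
\lim_{P\to\infty}\frac{C(\lambda)}{\frac12\log P}=\int_0^1\Big(\text{sum of the $N$ largest of }\lambda_j\Prob\{\alpha_j>x\},\ j\in[1:K]\Big)\,dx .
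\]
That is, each signal level should be shared by the $N$ receivers that value it most.
}\end{example}

\begin{remark}\textnormal{
The order $N\log(NK)$ in the blockage example cannot be improved for the bound $\bar\Rr$. If $H_j=\sqrt P\,I_N$ for all $j$ and all weights equal one, then $\Phi=\frac N2\log(1+KP)$ and $C=\frac N2\log(1+P/N)$. Their difference tends to $\frac N2\log(NK)$ as $P\to\infty$.
}\end{remark}

\subsection{A constant gap for scalar fading}
For $N=1$, the gap in~\cite{TY} does not grow with the SNR, whereas the gap in part (ii) grows doubly logarithmically. For scalar fading we can remove this growth under an arithmetic condition, which always holds for up to three receivers.

\begin{theorem}\label{thm:const}\textnormal{
Let $H_j(s)=\sqrt{a_j(s)}\,G_j$. Suppose that $K\le3$, or that the matrices $G_j$ have rational entries. Then $\bar\Rr$ is achievable to within a total gap that depends only on $G_1,\ldots,G_K$. In particular, the gap does not depend on the distributions of the gains or on the SNR.
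}\end{theorem}

The scheme replaces the hashed symbols of Lemma~\ref{lem:precode} by digits that are exactly independent. Appendix~\ref{app:const} gives the details.

\section{Conclusion}
We gave an outer bound for broadcast channels with ordered states known only at the receivers. For any numbers of receivers and antennas, it is exact for linear deterministic components and tight to within $O(N\log(NK\log(2+\snr)))$ bits in total for Gaussian components. The gap is bounded independently of the SNR for finitely many states, and for arbitrary scalar fading with rational matrices or at most three receivers. We do not know whether the doubly logarithmic term is needed in the remaining cases, such as scalar fading with four receivers and irrational matrices. Our results do not cover unordered fading, such as i.i.d.\ Rayleigh matrices with $N\ge2$.

\appendices
\section{Proof of Lemma~\ref{lem:precode}}\label{app:precode}
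We use Marton's inner bound in its successive encoding form \cite{Marton}, \cite[Ch.~8]{EGK}. If $(U_1,\ldots,U_K,X)$ is independent of the states, each $U_j$ takes finitely many values, and $\E\|X\|^2<1$, then $\Cr$ contains the tuple
\begin{equation}\label{marton}
R_j=\max\big\{0,\;I(U_j;Y_j,S_j)-I(U_j;U^{j-1})\big\},\quad j\in[1:K].
\end{equation}
We also use the following bound. For an integer-valued random variable $E$ and any $b>1$, comparison with the pmf proportional to $b^{-|k|}$, $k\in\mathbb{Z}$, gives
\begin{equation}\label{geom}
H(E)\le\log\frac{b+1}{b-1}+\E|E|\,\log b .
\end{equation}

\emph{Construction.} Let $X\sim\mathcal{N}(0,I_N/(2N))$ and $b=2m$. Fix a positive integer $q$ and put $k_i=\lceil q2^{-r_i}\rceil$, so that $1\le q/k_i\le2^{r_i}$. Define
\[
V_i=\lfloor g_i^TX/b+\varphi_i\rfloor,\qquad T_i=\theta_i(V_i)+F_i \bmod q,\qquad U_j=(T_i\colon i\in\Jc_j).
\]
Here the $F_i$ are uniform on $[0:k_i-1]$ and are independent of each other and of $X$.

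The dithers $\varphi_i$ and the maps $\theta_i\colon\mathbb{Z}\to[0:q-1]$ form the \emph{design} $\omega$. We draw it at random, with each $\varphi_i$ uniform on $[0,1)$, each $\theta_i(v)$ uniform on $[0:q-1]$, and all of these independent. Entropies are computed for fixed $\omega$, and $\E_\omega$ denotes the average over designs.

\emph{Rates.} Let
\[
\tau_j=|\Jc_j|\log q-H(U_j|U^{j-1})\ge0,\qquad \delta_i=\int_0^{s_i}H\big(V_i\mid Y_{j(i)}(s)\big)\,ds .
\]
By the chain rule, $\tau=\sum_j\tau_j=m\log q-H(T^m)$. Since $H(T_i|V_i)=\log k_i$, for $i\in\Jc_j$ we have
\[
H(T_i|Y_j,S_j)\le\delta_i+s_i\log k_i+(1-s_i)\log q .
\]
The rates in~\eqref{marton} therefore satisfy
\[
R_j\ge H(U_j|U^{j-1})-H(U_j|Y_j,S_j)\ge\sum_{i\in\Jc_j}\Big(s_i\log\frac q{k_i}-\delta_i\Big)-\tau_j .
\]
Hence, for every design,
\begin{equation}\label{design}
C(\lambda)\ge\sum_iw_i\log\frac q{k_i}-\lmax\Big(\tau+\sum_i\delta_i\Big).
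\end{equation}
It remains to bound the two losses on average.

\emph{Decoding loss.} Fix $i$ and $s<s_i$, and let $j=j(i)$. Since $g_ig_i^T\preceq H_j(s)^TH_j(s)$, there is a vector $c$ with $\|c\|\le1$ and $g_i^T=c^TH_j(s)$. The receiver can form $\hat V_i=\lfloor c^TY_j(s)/b+\varphi_i\rfloor$.

For real $x$ and $z$, the average of $|\lfloor x+z+\varphi\rfloor-\lfloor x+\varphi\rfloor|$ over a uniform dither is $|z|$. Thus $\E_\omega\E|\hat V_i-V_i|=\E|c^TZ_j|/b\le1/b$. Now $H(V_i|Y_j(s))\le H(\hat V_i-V_i)$, so~\eqref{geom} gives
\begin{equation}\label{decode}
\E_\omega\sum_i\delta_i\le m\log\frac{2m+1}{2m-1}+\frac12\log(2m)\le\log\big(3\sqrt{2m}\big).
\end{equation}
The last step holds because the first term decreases in $m$.

\emph{Binning loss.} For fixed $\omega$, let $(X',V'^m,T'^m)$ be an independent copy of $(X,V^m,T^m)$. Entropy is at least collision entropy, so
\[
\tau\le\log\big(q^m\Prob\{T^m=T'^m\}\big).
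\]
Condition on $X$, $X'$, and the dithers, and average over the maps $\theta_i$. The events $\{T_i=T_i'\}$ are then independent. Each has probability $1/k_i$ if $V_i=V_i'$, and probability $1/q$ otherwise.

Let $D=X-X'$ and $\Ic(d)=\{i\colon|g_i^Td|<b\}$. The equality $V_i=V_i'$ implies $i\in\Ic(D)$. By Jensen's inequality and $r\in\mathscr{P}(\rho)$,
\begin{equation}\label{collision}
\E_\omega\tau\le\log\E\prod_{i\in\Ic(D)}\frac q{k_i}\le\log\sum_{\Ic}2^{\rho(\Ic)}\,\Prob\{\Ic(D)=\Ic\}.
\end{equation}

We first count the nonzero terms. The set $\Ic(d)$ is determined by which of the $2m$ inequalities $\pm g_i^Td\ge b$ hold. A family of $2m$ half-spaces in $\mathbb{R}^N$ has at most $\sum_{k\le N}\binom{2m}{k}\le(2m+1)^N$ membership patterns \cite[Ch.~6]{Matousek}. So at most $(3m)^N$ terms in~\eqref{collision} are nonzero.

Next we bound each term. Let $\Sigma=\sum_{i\in\Ic}g_ig_i^T$. If $\Ic(D)=\Ic$, then $D^T\Sigma D\le mb^2$. Since $D\sim\mathcal{N}(0,I_N/N)$, Markov's inequality gives
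\begin{align*}
\Prob\{\Ic(D)=\Ic\}&\le e^{N/2}\,\E\exp\Big(-\frac{N\,D^T\Sigma D}{2mb^2}\Big)\\
&=e^{N/2}\det\Big(I_N+\frac{\Sigma}{mb^2}\Big)^{-1/2}\le(emb^2)^{N/2}\,2^{-\rho(\Ic)} .
\end{align*}
The factor $2^{\rho(\Ic)}$ in~\eqref{collision} cancels, and we obtain
\begin{equation}\label{bin}
\E_\omega\tau\le N\log\big(3m\cdot2m\sqrt{em}\big)\le N\log\big(10m^{5/2}\big).
\end{equation}

The sum of~\eqref{decode} and~\eqref{bin} is at most $N\log(30\sqrt2\,m^3)\le3N\log(4m)$, for every $q$. Average~\eqref{design} over $\omega$ and let $q\to\infty$. Since $\log(q/k_i)\to r_i$, the lemma follows.\hfill$\square$

\section{Proof of Theorem~\ref{thm:const}}\label{app:const}
In both cases there is an invertible $N\times N$ matrix $\Psi$ such that the row space of each $G_j\Psi$ is spanned by integer vectors. For rational matrices we take $\Psi=I_N$. For $K\le3$ we use the classification of triples of subspaces~\cite{GP}: any three subspaces of $\mathbb{R}^N$ are spanned, in a suitable common basis, by vectors with entries in $\{0,1\}$.

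Let $h_i^T$, $i\in\Jc_j$, be integer vectors spanning the row space of $G_j\Psi$. Index them by $i\in[1:m]$ over all receivers, and write $h_i^T=c_i^TG_{j(i)}\Psi$. Choose a prime $q$ that divides no nonzero minor of the matrix with rows $h_i^T$. Any of these vectors that are independent over $\mathbb{R}$ are then independent modulo $q$. Put
\[
\kappa=\frac1{2\sqrt N\|\Psi\|},\qquad \gamma=\max_i\frac{\|c_i\|}{\kappa}.
\]
All of these choices depend only on the matrices $G_j$.

Let $\nu_j(s)$ be the number of integers $\ell\ge1$ with $a_j(s)\ge q^{2\ell}$, where $a_j(s)=0$ for $s>1$. Define
\[
f(t)=\sum_{\ell\ge1}\rank\big\{h_i\colon\nu_{j(i)}(t/\lambda_{j(i)})\ge\ell\big\}.
\]
We show that $\log q\int_0^\infty f(t)\,dt$ is at most $C(\lambda)$ and at least $\Phi(\lambda)$, in each case up to a constant multiple of $\lmax$.

\emph{Achievability.} Let $\Xi$ be uniform on $[0,1)^N$ and $X=\kappa\Psi\Xi$, so that $\|X\|\le1/2$. Define the digits
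\[
T_{i,\ell}=\lfloor q^\ell h_i^T\Xi\rfloor\bmod q,\qquad \ell\ge1 .
\]
For each level $\ell$, give $h_i$ the weight $w_{i,\ell}=\lambda_{j(i)}\Prob\{\nu_{j(i)}(S_{j(i)})\ge\ell\}$, and let $\mathcal{B}_\ell$ index a linearly independent set of maximum weight. Lemma~\ref{lem:greedy}, applied to the rank function, gives
\begin{equation}\label{levels}
\sum_{\ell\ge1}\sum_{i\in\mathcal{B}_\ell}w_{i,\ell}=\int_0^\infty f(t)\,dt .
\end{equation}

We claim that the digits $T_{i,\ell}$, $i\in\mathcal{B}_\ell$, $\ell\ge1$, are independent and uniform. Write $q^\ell\Xi=qz+\xi_\ell+\Xi_\ell$ with $z\in\mathbb{Z}^N$, $\xi_\ell\in[0:q-1]^N$, and $\Xi_\ell\in[0,1)^N$. The vector $\xi_\ell$ is uniform and independent of $\Xi_\ell$. Because $h_i$ has integer entries,
\[
T_{i,\ell}=h_i^T\xi_\ell+\lfloor h_i^T\Xi_\ell\rfloor\bmod q,
\]
and all digits at levels greater than $\ell$ are functions of $\Xi_\ell$. The vectors indexed by $\mathcal{B}_\ell$ are independent modulo $q$, so the chosen digits at level $\ell$ are jointly uniform given $\Xi_\ell$. This proves the claim.

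Fix $\ell_0$ and let $U_j=(T_{i,\ell}\colon\ell\le\ell_0,\ i\in\mathcal{B}_\ell\cap\Jc_j)$. By the claim, the terms $I(U_j;U^{j-1})$ in~\eqref{marton} vanish. Consider a state $s$ with $\nu=\nu_j(s)\ge1$. For $i\in\Jc_j$, the integer $V_i=\lfloor q^\nu h_i^T\Xi\rfloor$ determines $T_{i,1},\ldots,T_{i,\nu}$. The receiver can form
\[
\frac{q^\nu c_i^TY_j(s)}{\kappa\sqrt{a_j(s)}}=q^\nu h_i^T\Xi+Z',
\]
where $Z'$ is zero-mean Gaussian with variance at most $\gamma^2$. Its integer part differs from $V_i$ by at most $\gamma+1$ in mean absolute value. By~\eqref{geom} with $b=2$, we get $H(V_i|Y_j(s))\le\gamma+3$. Therefore, in every state,
\[
I(U_j;Y_j(s))\ge\log q\sum_{\ell\le\min\{\ell_0,\nu_j(s)\}}|\mathcal{B}_\ell\cap\Jc_j|-|\Jc_j|(\gamma+3).
\]
Average over $s$, sum with the weights $\lambda_j$, and let $\ell_0\to\infty$. By~\eqref{levels},
\begin{equation}\label{constinner}
C(\lambda)\ge\log q\int_0^\infty f(t)\,dt-m(\gamma+3)\lmax .
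\end{equation}

\emph{Comparison with the outer bound.} Fix $t$, and abbreviate $a_j=a_j(t/\lambda_j)$ and $\nu_j=\nu_j(t/\lambda_j)$. There is a constant $\beta\ge1$, depending only on the matrices, such that $\Psi^T\Psi\preceq\beta I_N$ and $\Psi^TG_j^TG_j\Psi\preceq\beta\sum_{i\in\Jc_j}h_ih_i^T$ for all $j$. With the Cauchy--Binet formula, this gives
\[
\det\Big(I_N+\sum_ja_jG_j^TG_j\Big)\le\frac{\beta^N}{(\det\Psi)^2}\det\Big(I_N+\sum_ia_{j(i)}h_ih_i^T\Big)\le\beta'\max_{\Ic}\prod_{i\in\Ic}a_{j(i)} .
\]
The maximum is over sets $\Ic$ that index linearly independent vectors, and $\beta'=\beta^N\det(I_N+\sum_ih_ih_i^T)/(\det\Psi)^2$.

For such a set, $|\Ic|\le N$ and $\sum_{i\in\Ic}\nu_{j(i)}\le f(t)$. Since $a_j<q^{2(\nu_j+1)}$, the integrand of $\Phi$ is at most $(f(t)+N)\log q+\frac12\log\beta'$. It vanishes for $t>\lmax$, so
\[
\Phi(\lambda)\le\log q\int_0^\infty f(t)\,dt+\Big(N\log q+\frac12\log\beta'\Big)\lmax .
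\]
Together with~\eqref{constinner}, this proves~\eqref{gap} with $\Delta=m(\gamma+3)+N\log q+\frac12\log\beta'$, which depends only on $G_1,\ldots,G_K$.\hfill$\square$

\end{document}
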